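\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.2in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\spincs}{\mathfrak{s}}
\newcommand{\spinct}{\mathfrak{t}}
\newcommand{\spincv}{\mathfrak{v}}
\newcommand{\Gens}{\mathfrak{S}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
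\newcommand{\CFi}{\operatorname{CF}^\infty}
\newcommand{\CFKi}{\operatorname{CFK}^\infty}
\newcommand{\HFa}{\widehat{\operatorname{HF}}}
\newcommand{\HFKa}{\widehat{\operatorname{HFK}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{A short proof of the surgery formula for knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedden and Levine expressed the knot Floer complex of the dual knot of a surgery as a doubly filtered mapping cone, for any nonzero framing on a rationally null-homologous knot. We give a short proof of their theorem, including the spin$^c$ labels and the absolute gradings. We wind the meridian around the longitude to obtain a Heegaard diagram in which all of the flip maps are identity maps. The mapping cone then collapses to the Floer complex of this diagram, and one triangle map identifies the result with the complex of the dual knot. The proof uses no exact triangle and no earlier surgery formula.
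\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Consider a rationally null-homologous knot $K$ in a closed, oriented $3$-manifold $Y$, and the manifold $Y_\lambda$ obtained by surgery along a framing $\lambda$ of $K$. Ozsv\'ath and Szab\'o \cite{OSzSurgery, OSzRational} computed the Heegaard Floer homology of $Y_\lambda$ as the homology of a mapping cone assembled from copies of $\CFKi(Y,K)$. Hedden and Levine \cite{HL}, following earlier work of Eftekhary \cite{Eftekhary}, showed that a second filtration on this cone recovers the knot Floer complex of the dual knot $K_\lambda\subset Y_\lambda$. The purpose of this paper is to prove their theorem by an argument of the same kind as the one used for large surgeries in \cite{OSzKnot, Rasmussen}.

The earlier approaches all pass through an exact triangle. The proof in \cite{HL} follows the second filtration through the triangle relating $Y$, $Y_\lambda$, and a large surgery. The maps there are not filtered as they stand, so one must bound the powers of $U$, estimate Maslov gradings, and discard certain spin$^c$ structures from the counts of rectangles and pentagons. Hendricks, Hom, Stoffregen, and Zemke \cite{HHSZ} gave another proof for knots in L-spaces. They apply a refinement of the link surgery formula \cite{MO} to the connected sum of $K$ with a Hopf link, and then use homological perturbation. Zemke \cite{ZemkeGeneral} removed the large surgeries and truncations from the proofs of the knot and link surgery formulas, by means of a new exact triangle in the Fukaya category of the torus involving completed local systems of infinite rank. His formula for sublinks, together with his computations for connected sums and the Hopf link \cite{ZemkeBordered}, gives a route to dual knots in general $3$-manifolds. Hanselman \cite{Hanselman} has interpreted the formula in terms of immersed curves.

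Our proof takes place in one Heegaard triple and counts triangles in one spin$^c$ structure. Its inputs from Floer theory are the invariance and naturality of the complexes, the basic properties of their gradings and of triangle maps, and the Riemann mapping theorem. All complexes are untwisted and finitely generated over $\F[U,U^{-1}]$, where $\F=\Z/2\Z$. The Ozsv\'ath--Szab\'o formula is not assumed; for torsion spin$^c$ structures it follows by forgetting the second filtration.

\subsection{Statement of the theorem}

We follow the conventions of \cite{HL}, which are reviewed in Section \ref{sec: prelim}. Orient $K$, and let $d>0$ be its order in $H_1(Y)$, $M$ its exterior, and $\mu$ its right-handed meridian. A rational Seifert surface $F$ has $\partial F=d\lambda-k\mu$ for an integer $k$. We assume that $k\ne0$, and write $\eps=\pm1$ for the sign of $k$. The dual knot $K_\lambda$ is oriented as $-\mu$.

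The two knots have the same set of relative spin$^c$ structures. It maps to $\Spin^c(Y)$ and $\Spin^c(Y_\lambda)$ by maps $G_{Y,K}$ and $G_{Y_\lambda,K_\lambda}$, whose fibers are the orbits of $\PD[\mu]$ and $\PD[\lambda]$ respectively. It also carries two Alexander gradings,
\[
\Al_{Y,K}(\xi)=\frac{\gen{c_1(\xi),[F]}+d}{2d},\qquad
\Al_{Y_\lambda,K_\lambda}(\xi)=\frac{\gen{c_1(\xi),[F]}+k}{2k}.
\]
Fix a torsion spin$^c$ structure $\spinct$ on $Y_\lambda$. List $G_{Y_\lambda,K_\lambda}^{-1}(\spinct)$ as $(\xi_l)_{l\in\Z}$, with $\xi_{l+1}=\xi_l+\PD[\lambda]$; the choice of $\xi_0$ is immaterial. Set
\[
\spincs_l=G_{Y,K}(\xi_l),\qquad s_l=\Al_{Y,K}(\xi_l),\qquad
r_l=\Al_{Y_\lambda,K_\lambda}(\xi_l)=\frac{2ds_l+k-d}{2k}.
\]
Thus $\spincs_{l+1}=\spincs_l+\PD[K]$, $s_{l+1}=s_l+k/d$, and $r_{l+1}=r_l+1$.

Let $A_l$ and $B_l$ be copies of $\CFKi(Y,K,\spincs_l)$. This complex has a basis of triples $[\x,i,j]$, where $i\in\Z$ and $j-i$ is the Alexander grading of $\x$, and it has an absolute Maslov grading $\gr$. Define two filtrations by
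\begin{align}
\label{eq: filt-A} \II&=\max\{i,\,j-s_l\}, & \JJ&=\max\{i-1,\,j-s_l\}+r_l &&\text{on }A_l,\\
\label{eq: filt-B} \II&=i, & \JJ&=i-1+r_l &&\text{on }B_l,
\end{align}
and a grading by
\begin{equation}\label{eq: grt}
\gr_\spinct=\gr+\frac{(2ds_l-k)^2}{4dk}+\frac{\pm2-3\eps}{4},
\end{equation}
with the plus sign on $A_l$ and the minus sign on $B_l$. Let $v_l\colon A_l\to B_l$ be the identity, and let $h_l\colon A_l\to B_{l+1}$ be the flip map (Section \ref{ssec: flip}). For $a\le b$, the complex $X^\infty_{\lambda,\spinct,a,b}$ is the mapping cone of
\[
\bigoplus_{l=a}^{b}A_l\longrightarrow\bigoplus_{l=a+1}^{b}B_l\quad\text{if }k>0,
\qquad\qquad
\bigoplus_{l=a}^{b}A_l\longrightarrow\bigoplus_{l=a}^{b+1}B_l\quad\text{if }k<0,
\]
where the arrow is the sum of those $v_l$ and $h_l$ whose source and target are both present.

\begin{theorem}[Hedden--Levine {\cite[Theorem 1.1]{HL}}]\label{thm: main}
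For every rationally null-homologous knot $K\subset Y$, every framing $\lambda$ with $k\neq0$, every torsion $\spinct\in\Spin^c(Y_\lambda)$, and all $a\ll0$ and $b\gg0$, there is a doubly filtered chain homotopy equivalence
\[
\bigl(X^\infty_{\lambda,\spinct,a,b},\,\II,\,\JJ\bigr)\simeq\CFKi(Y_\lambda,K_\lambda,\spinct)
\]
over $\F[U,U^{-1}]$. It carries $\gr_\spinct$ to the absolute Maslov grading.
\end{theorem}

\subsection{Outline of the proof}

Near the longitude, we isotope the meridian into a spiral, and we place a row of basepoints $p_a,\dots,p_{b+1}$ between its turns. The diagram still represents $Y$, and every adjacent pair $(p_l,p_{l+1})$ represents $K$. Its Floer complex $S$ has one filtration $i_l$ for each basepoint. Since $p_{l+1}$ is both the second basepoint of one pair and the first basepoint of the next, $S$ can serve as every $A_l$ and every $B_l$ at once, with all the maps $v_l$ and $h_l$ equal to the identity.

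For each generator of $S$, the function $l\mapsto i_l$ is linear apart from at most one bend, which records the turn of the spiral on which the generator lies. It follows that the mapping cone collapses to a single copy of $S$, filtered by a maximum over $l$ when $k>0$ and by a minimum when $k<0$. Outside the two extreme Alexander gradings, the generators of $S$ are in bijection with those of the dual knot complex, and small triangles realize this bijection. In the two extreme gradings the associated graded complex is acyclic.

Several ingredients come from earlier work. Winding the meridian along the longitude is how Hedden built diagrams for cables \cite{HeddenCabling}; see also \cite{HP}. The small triangle argument is that of Ozsv\'ath--Szab\'o and Rasmussen for large surgeries \cite{OSzKnot, Rasmussen}, with the roles of the two curves exchanged. Extra basepoints in a surgery triple are used in \cite{Eftekhary, HL}. The idea of describing the Floer homology of $Y$ through data attached to a longitudinal slope appears in Li and Ye's instanton surgery formula \cite{LiYe}. Lemmas \ref{lemma: cancel}, \ref{lemma: alex}, and \ref{lemma: formulas} are versions of facts found in \cite{HL}, and we include their proofs.

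\subsection*{Organization}
Section \ref{sec: prelim} fixes conventions and states the standard results that we use. Section \ref{sec: spiral} constructs the diagram and the complex $S$. We compare $S$ with the mapping cone in Section \ref{sec: collapse} and with the dual knot in Section \ref{sec: triangle}. Section \ref{sec: proof} completes the proof of Theorem \ref{thm: main}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Homological algebra}

Our complexes are $\Q$-graded, free, and finitely generated over $\F[U,U^{-1}]$, with $U$ of degree $-2$, and all maps are $\F[U,U^{-1}]$-linear. A \emph{doubly filtered complex} $C$ has a homogeneous $\F$-basis, permuted by $U$, in which each element is assigned a \emph{level} $(\II,\JJ)\in\Z\times\Q$. Levels are compared, and their maxima and minima are formed, coordinatewise. Multiplication by $U$ lowers levels by $(1,1)$, and the differential is filtered: every term of $\partial e$ has level at most that of $e$.

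The associated graded complex $\Gr C$ retains only the terms of the differential that preserve the level. It is the direct sum of the subcomplexes $\Gr_rC$ spanned by the basis elements of \emph{Alexander grading} $\JJ-\II=r$.

\begin{lemma}\label{lemma: cancel}
A grading-preserving filtered chain map $f$ for which $\Gr f$ is a quasi-isomorphism is a filtered homotopy equivalence.
\end{lemma}

\begin{proof}
Let $E$ be the cone of $f$, so that $\Gr E$ is acyclic. If $E\ne0$, there are basis elements $e,e'$ of the same level such that $e'$ occurs in $\partial e$. Let $H$ be the $\F[U,U^{-1}]$-linear map that sends $e'$ to $e$ and kills the basis elements other than the $U^ne'$. Then $\pi=\partial H+H\partial$ is a filtered projection onto the span of $e$ and $\partial e$, which is filtered contractible. Applying $1+\pi$ to the remaining basis elements gives a filtered basis of $\ker\pi$, and $\Gr(\ker\pi)$ is acyclic. By induction on the rank, $E$ is filtered contractible, which is equivalent to the claim.
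\end{proof}

\subsection{Relative \texorpdfstring{spin$^c$}{spin-c} structures and Alexander gradings}

In a doubly pointed diagram $(\Sigma,\bm\alpha,\bm\beta,w,z)$, the surface is oriented as the boundary of the $\alpha$ handlebody. The knot runs from $z$ to $w$ in the $\alpha$ handlebody and returns in the $\beta$ handlebody. Each generator $\x$ then satisfies $\spincs_z(\x)=\spincs_w(\x)+\PD[K]$.

A relative spin$^c$ structure $\xi$ is a homology class of nowhere-zero vector fields on $M$ that are tangent to the torus $\partial M$ and translation-invariant there. The class $c_1(\xi)$ is the Euler class of the orthogonal plane field, relative to the normal vector of $\partial M$. The map $G_{Y,K}$ extends a vector field across the solid torus by a field parallel to $-K$.\footnote{This is the map of \cite[Section 2.2]{OSzRational}. The sign appears because the knot determined by a diagram is oriented oppositely in \cite{OSzRational} and \cite{HL}.} The map $G_{Y_\lambda,K_\lambda}$ is defined in the same way.

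Each generator has a relative spin$^c$ structure $\underline\spincs_{w,z}(\x)\in G_{Y,K}^{-1}(\spincs_w(\x))$ \cite[Section 2.4]{OSzRational}, and its Alexander grading is $\Al_{w,z}(\x)=\Al_{Y,K}(\underline\spincs_{w,z}(\x))$. If $\spincs_w(\x)$ is torsion, then $\x$ has an absolute Maslov grading $\gr_p(\x)$ for each choice of basepoint $p$, and $\gr[\x,i,j]=\gr_w(\x)+2i$.

We use two standard facts. First, $\HFa(Y,\spincs)\ne0$ whenever $\spincs$ is torsion, as a consequence of \cite[Theorem 10.12]{OSzProperties}. Second, passing to the diagram $(-\Sigma,\bm\beta,\bm\alpha,z,w)$ gives the conjugation symmetry of $\HFKa(Y,K)$ \cite[Lemma 3.12 and Proposition 8.2]{OSzLink}. This symmetry preserves the summand lying over torsion spin$^c$ structures, where it negates $\Al_{w,z}$ and exchanges $\gr_w$ with $\gr_z$.

\begin{lemma}\label{lemma: alex}
If $\spincs_w(\x)$ is torsion, then $\gr_w(\x)-\gr_z(\x)=2\Al_{w,z}(\x)$.
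\end{lemma}

\begin{proof}
We argue as in \cite{HL}. Let $\x$ and $\y$ represent torsion spin$^c$ structures, and let $\zeta$ be a cycle running from $\x$ to $\y$ along $\bm\alpha$ and back along $\bm\beta$. Then $\underline\spincs_{w,z}(\y)-\underline\spincs_{w,z}(\x)=\PD[\zeta]$ by \cite[Lemma 2.1]{OSzRational}. For some $n>0$ there is a $2$-chain $D$ whose boundary is $n\zeta$ plus whole $\alpha$ and $\beta$ curves. Hence $n[\zeta]=(n_w(D)-n_z(D))[\mu]$ in $H_1(M)$, and
\[
\Al_{w,z}(\x)-\Al_{w,z}(\y)=\tfrac1n\bigl(n_z(D)-n_w(D)\bigr).
\]
On the other hand, Lee and Lipshitz \cite[Proposition 2.13 and Section 4]{LL} prove that
\[
\gr_p(\x)-\gr_p(\y)=\tfrac1n\bigl(e(D)+n_\x(D)+n_\y(D)-2n_p(D)\bigr)
\]
for any basepoint $p$, where $e(D)$ is the Euler measure. So $\gr_w-\gr_z-2\Al_{w,z}$ is constant on the torsion summand of $\HFKa(Y,K)$. This summand is nonzero and conjugation negates the constant, which therefore vanishes.
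\end{proof}

\subsection{The flip map}\label{ssec: flip}

An orientation-preserving diffeomorphism $f\colon(Y,p)\to(Y,p')$ induces a map $f_*$ from $\CFi$ of any admissible diagram for $(Y,p)$ to $\CFi$ of any admissible diagram for $(Y,p')$. One pushes the first diagram forward by $f$ and joins it to the second by pointed Heegaard moves. The map $f_*$ is a graded homotopy equivalence, filtered by $i$. By naturality \cite{JTZ} (see \cite[Proposition 2.3]{HM} for the chain-level statement), it is well defined up to filtered homotopy, it depends only on the pointed isotopy class of $f$, and $(f\circ f')_*\simeq f_*\circ f'_*$.

If $f$ carries one doubly pointed oriented knot to another, the Heegaard moves may be chosen to avoid both basepoints \cite{OSzKnot, OSzRational}. They then give a doubly filtered homotopy equivalence of the complexes $\CFKi$, which represents $f_*$ with respect to either basepoint.

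Now let $f$ be the end of an ambient isotopy of $Y$ that drags $z$ to $w$ along the arc of $K$ in the $\alpha$ handlebody, or along any path homotopic to it. Put
\[
\Gamma=f_*\colon\CFi(\Sigma,\bm\alpha,\bm\beta,z)\to\CFi(\Sigma,\bm\alpha,\bm\beta,w).
\]
Identify $B_{l+1}$ with $\CFi(\Sigma,\bm\alpha,\bm\beta,w,\spincs_{l+1})$ by forgetting $j$. The flip map is
\[
h_l[\x,i,j]=\Gamma[\x,j-s_l].
\]

\subsection{The surgery cobordism}\label{ssec: cobordism}

Let $W$ be the trace of the surgery. We orient it as a cobordism from $Y_\lambda$ to $Y$ if $\eps=1$, and from $Y$ to $Y_\lambda$ if $\eps=-1$. Let $D_\mu\subset Y$ and $D_\lambda\subset Y_\lambda$ be the meridian disks bounded by $\mu$ and $\lambda$, and let $\hat F=F-dD_\lambda+kD_\mu\in H_2(W)$. In both cases $\hat F\cdot\hat F=-d|k|$, so $W$ has signature $-1$ and Euler characteristic $1$. For $\spincv\in\Spin^c(W)$, write $\kappa(\spincv)=\gen{c_1(\spincv),\hat F}$.

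\begin{lemma}\label{lemma: spinc}
A spin$^c$ structure $\spincv$ on $W$ is determined by $\kappa(\spincv)$ together with its restriction to either end. If one restriction is torsion, so is the other. There is a spin$^c$ structure $\spincv_0$ with restrictions $\spincs_0$ and $\spinct$ and with $\kappa(\spincv_0)=2ds_0-k$.
\end{lemma}

\begin{proof}
The groups $H^2(W,Y)$ and $H^2(W,Y_\lambda)$ are infinite cyclic, with generators that evaluate on $\hat F$ as $\pm d$ and $\pm k$. This gives the first claim. The second holds because $H_2(M;\Q)$ surjects onto both $H_2(Y;\Q)$ and $H_2(Y_\lambda;\Q)$.

For the third, note that $W$ is obtained from $\partial W\cup(M\times[0,1])$ by attaching a $4$-cell. The structures $\spincs_0$ and $\spinct$ on $\partial W$ and $\xi_0$ on $M\times[0,1]$ fit together, and the result extends over the $4$-cell. Relative to the normal vector of $\partial M$, its Chern class evaluates to $2ds_0-d$ on $F$. It evaluates to $-1$ on each of $D_\mu$ and $D_\lambda$, since the vector field is the negative normal along these disks. The total on $\hat F$ is $(2ds_0-d)+d-k$.
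\end{proof}

In particular, every $\spincs_l$ is torsion, and nothing below depends on the choice of $F$.

Suppose that $(\Sigma,\bm\alpha,\bm\beta,\bm\gamma)$ is a surgery triple of genus $g>2$. That is, $(\Sigma,\bm\alpha,\gamma_1,\dots,\gamma_{g-1})$ describes $M$; the curves $\beta_g$ and $\gamma_g$ represent $\mu$ and $\lambda$ and meet once; and for $i<g$, the curve $\beta_i$ is a small translate of $\gamma_i$ meeting it twice. By a \emph{triangle joining} $\x\in\T_\alpha\cap\T_\beta$ and $\q\in\T_\alpha\cap\T_\gamma$, we mean a class
\[
\psi\in\pi_2(\q,\Theta,\x)\ \text{ if }\eps=1,\qquad\qquad
\psi\in\pi_2(\x,\Theta,\q)\ \text{ if }\eps=-1.
\]
Here $\Theta$ is the top generator for $(\bm\gamma,\bm\beta)$ or $(\bm\beta,\bm\gamma)$ respectively. Let $\DD(\psi)$ be the domain of $\psi$ and $\ind(\psi)$ its Maslov index, and put
\[
m_p(\psi)=\eps\, n_p(\psi).
\]
In both cases, the boundary of $\eps\DD(\psi)$ runs from $\q$ to $\x$ along $\bm\alpha$, from $\x$ to $\Theta$ along $\bm\beta$, and from $\Theta$ to $\q$ along $\bm\gamma$.

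Each point $p$ off the curves determines a spin$^c$ structure $\spincs_p(\psi)$ on $W$, with restrictions $\spincs_p(\x)$ and $\spincs_p(\q)$. Write $\kappa_p(\psi)=\kappa(\spincs_p(\psi))$. We need three of its basic properties.

\begin{enumerate}
\item[(T1)] Every spin$^c$ structure with restrictions $\spincs_p(\x)$ and $\spincs_p(\q)$ comes from a triangle joining $\x$ and $\q$. Two triangles give the same spin$^c$ structure exactly when they differ by Whitney disks at the three corners \cite[Proposition 8.5]{OSzDisks}.

\item[(T2)] If the restrictions are torsion, the grading $\gr_p$ of the output of $\psi$ exceeds that of its input by $-\ind(\psi)+2n_p(\psi)+\frac14\bigl(c_1(\spincs_p(\psi))^2-2\chi(W)-3\sigma(W)\bigr)$; see \cite[Section 7]{OSzFour} and \cite[Section 3]{LL}. For our $W$ this reads
\begin{equation}\label{eq: grading}
\gr_p(\q)-\gr_p(\x)=\eps\Bigl(\ind(\psi)-\frac14\Bigr)-2m_p(\psi)+\frac{\kappa_p(\psi)^2}{4dk}.
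\end{equation}

\item[(T3)] The class $\hat F$ is represented by a triply periodic domain $P$ whose boundary contains $\gamma_g$ and $\beta_g$ with multiplicities $d$ and $-k$. The number $\kappa_p(\psi)+2n_p(P)$ does not depend on $p$, because $-2n_p(P)$ is the only term of the Chern class formula \cite[Proposition 6.3]{OSzFour} that involves the basepoint.
\end{enumerate}

\section{The spiral diagram}\label{sec: spiral}

\subsection{Construction}

Choose a surgery triple as above, and a short arc $c$ that crosses $\gamma_g$ once and misses the other curves. After an isotopy of $\bm\alpha$ away from $c$, we may assume that $(\Sigma,\bm\alpha,\bm\gamma)$ is weakly admissible for a basepoint on $c$. (The side of $\gamma_g$ does not matter: since $k\neq0$, the curve $\gamma_g$ does not occur in the boundary of any $(\alpha,\gamma)$ periodic domain.) The diagram $(\Sigma,\bm\alpha,\bm\gamma)$ is now fixed, independently of $a$ and $b$.

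Take disjoint annular neighborhoods $N_i$ of the curves $\gamma_i$, so thin that $\bm\alpha$ meets each of them in a union of fibers. For $i<g$, we take $\beta_i$ to lie in $N_i$, transverse to the fibers.

Now let $a<0<b$, and put $L=b-a+2$. Give $N_g$ oriented coordinates $(\theta,u)\in\R/\Z\times[-L,L]$ in which the fibers are the segments where $\theta$ is constant. We arrange that $\gamma_g=\{u=0\}$, with $\lambda$ in the direction of increasing $\theta$, and that $c$ and $\beta_g$ meet $N_g$ in $\{\theta=0\}$ and $\{\theta=\frac12\}$. The knot $K$ is a pushoff of $\gamma_g$ to the positive side of $\Sigma$, so $\mu$ is $\beta_g$ oriented by increasing $u$.

Isotope $\beta_g$ within $N_g$, keeping it a graph over the $u$-axis, until its part in $\{|u|\le L-1\}$ is the image of the line
\begin{equation}\label{eq: line}
u=\eps\bigl(\theta+\tfrac12\bigr)
\end{equation}
in the universal cover of $N_g$. The compensating winding takes place in $\{|u|>L-1\}$. Define
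\[
p_l=(0,\eps l)\in c,\qquad a\le l\le b+1.
\]
The \emph{$l$-th crossing} of $\beta_g$ is the image of the point of the line \eqref{eq: line} with $\theta=l$. It lies on $c$, with $p_l$ to the right of $\mu$ and $p_{l+1}$ to the left. The \emph{$n$-th turn} is the image of the segment $n-1<\theta<n$. The point $\Theta_g=\beta_g\cap\gamma_g$ lies on the $0$-th turn. See Figure \ref{fig: spiral}.

\begin{figure}
\begin{tikzpicture}[scale=1.25]
\begin{scope}
\clip (-2.1,-1.5) rectangle (2.9,3.4);
\fill[black!12] (-0.5,0) -- (1.75,0) -- (1.75,2.25) -- cycle;
\foreach \m in {-5,...,5} \draw[blue!25] (-3,-2.5+\m) -- (4,4.5+\m);
\foreach \m in {-1.25,-0.25,0.75,2.75} \draw[red!20] (\m,-2) -- (\m,4);
\draw[dashed] (0,-2) -- (0,4);
\draw[very thick,green!50!black] (-3,0) -- (4,0);
\draw[very thick,blue] (-3,-2.5) -- (4,4.5);
\draw[very thick,red] (1.75,-2) -- (1.75,4);
\end{scope}
\foreach \m in {-1,1,2,3} {\fill (0,\m) circle (1.4pt); \node[right] at (0,\m) {\small $p_{\m}$};}
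\fill (0,0.12) circle (1.2pt); \node[right] at (0,0.18) {\small $z_\lambda$};
\fill (0,-0.12) circle (1.2pt); \node[right] at (0,-0.2) {\small $w_\lambda$};
\node[above left] at (-0.5,0) {\small $\Theta_g$};
\node[below right] at (1.75,0) {\small $\q$};
\node[below right] at (1.75,2.35) {\small $\q^{2}$};
\node[right,green!50!black] at (2.9,0) {$\gamma_g$};
\node[right,blue] at (2.9,3.3) {$\beta_g$};
\node[below,red] at (1.75,-1.5) {$\bm\alpha$};
\node[below] at (0,-1.5) {$c$};
\end{tikzpicture}
\caption{The universal cover of $N_g$ for $\eps=1$, with $\theta$ horizontal and $u$ vertical. The shaded region is part of the small triangle $\psi_{\q,2}$ of Section \ref{sec: triangle}. For $\eps=-1$, reflect the picture in $\gamma_g$, but keep $w_\lambda$ below and $z_\lambda$ above.}
\label{fig: spiral}
\end{figure}

For $a\le l\le b$, let $K_l$ be the knot formed by two arcs: the segment of $c$ from $p_{l+1}$ to $p_l$, pushed into the $\alpha$ handlebody, and the arc $\{u=\eps\theta,\ l\le\theta\le l+1\}$, pushed into the $\beta$ handlebody. It is isotopic to $\gamma_g$, and hence to $K$, as an oriented knot. So $(\Sigma,\bm\alpha,\bm\beta,p_l,p_{l+1})$ is a diagram for $K$. We write $\Al_l$ for its Alexander grading.

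The point $p_0$ lies on $\gamma_g$. Whenever $\bm\gamma$ is involved, we replace it by two nearby points of $c$, namely $w_\lambda$ with $u<0$ and $z_\lambda$ with $u>0$. The \emph{marked points} are $w_\lambda$ and $z_\lambda$, both of \emph{index} $0$, and the points $p_l$ of index $l\ne0$. A marked point $p$ is \emph{lower} or \emph{upper} according to whether $u<0$ or $u>0$, and we set $\delta(p)=0$ or $\delta(p)=1$ accordingly. Since $K_\lambda$ is oriented as $-\mu$, it is represented by $(\Sigma,\bm\alpha,\bm\gamma,w_\lambda,z_\lambda)$. We write $\Al_\lambda$ for the Alexander grading of this diagram, and
\[
C=\CFKi(\Sigma,\bm\alpha,\bm\gamma,w_\lambda,z_\lambda,\spinct).
\]
In this diagram, all lower points lie in the region of $w_\lambda$, and all upper points lie in the region of $z_\lambda$.

\begin{remark}\label{rmk: admissible}
Call a domain \emph{thin} if it is a combination of the periodic domains in $N_1,\dots,N_{g-1}$ bounded by the $\beta_i-\gamma_i$. A nonzero thin domain has coefficients of both signs. Because $K$ is rationally null-homologous, $\beta_g$ does not occur in the boundary of any $(\alpha,\beta)$ periodic domain. Hence any sum of periodic domains for the three pairs of curves is an $(\alpha,\gamma)$ periodic domain plus a thin domain.

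Moreover, every component of $\Sigma\smallsetminus(\bm\alpha\cup\bm\gamma)$ extends outside $\bigcup N_i$. So an $(\alpha,\gamma)$ domain that is nonnegative outside $\bigcup N_i$ is nonnegative everywhere. It follows that a nonzero sum of doubly periodic domains that vanishes at a marked point has coefficients of both signs. For torsion spin$^c$ structures, this is the admissibility required for all of the complexes below, and for the triangle map in a single spin$^c$ structure.
\end{remark}

\subsection{Triangles and Alexander gradings}

For a triangle $\psi$, put
\[
\tau(\psi)=\tfrac12\bigl(\kappa_{w_\lambda}(\psi)-\kappa(\spincv_0)\bigr).
\]

\begin{lemma}\label{lemma: formulas}
Let $\psi$ be a triangle joining generators $\x$ and $\q$ that represent torsion spin$^c$ structures. If $p$ and $p'$ are marked points of indices $l$ and $l+1$ on the same side of $\gamma_g$, then
\begin{equation}\label{eq: alex-x}
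\Al_l(\x)=s_l+m_p(\psi)-m_{p'}(\psi)-\delta(p)+\tau(\psi)/d.
\end{equation}
Furthermore,
\begin{equation}\label{eq: alex-q}
\Al_\lambda(\q)=r_{-1}+m_{z_\lambda}(\psi)-m_{w_\lambda}(\psi)+\tau(\psi)/k.
\end{equation}
\end{lemma}

\begin{proof}
We omit $\psi$ from the notation. The multiplicity of $P$ changes by $-k$ from $p$ to $p'$, and by $d$ from $w_\lambda$ to $z_\lambda$. By (T3), a marked point $p$ of index $l$ therefore has
\begin{equation}\label{eq: kappa}
\kappa_p=2ds_l-k-2d\,\delta(p)+2\tau.
\end{equation}
Subtract \eqref{eq: grading} at $p$ from \eqref{eq: grading} at $p'$. Since $\gr_p(\q)=\gr_{p'}(\q)$ and $\kappa_{p'}=\kappa_p+2k$, Lemma \ref{lemma: alex} gives
\[
2\Al_l(\x)=2(m_p-m_{p'})+(\kappa_p+k)/d.
\]
Next subtract \eqref{eq: grading} at $z_\lambda$ from \eqref{eq: grading} at $w_\lambda$. Since $\gr_{w_\lambda}(\x)=\gr_{z_\lambda}(\x)$ and $\kappa_{z_\lambda}=\kappa_{w_\lambda}-2d$, we get
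\[
2\Al_\lambda(\q)=2(m_{z_\lambda}-m_{w_\lambda})+(\kappa_{w_\lambda}-d)/k.
\]
Substituting \eqref{eq: kappa} yields both formulas.
\end{proof}

Let $\Gens$ be the set of $\x\in\T_\alpha\cap\T_\beta$ with $\spincs_{p_0}(\x)=\spincs_0$. Such an $\x$ has $\spincs_{p_l}(\x)=\spincs_l$ for every $l$, so the numbers
\[
\sigma_l(\x)=\Al_l(\x)-s_l,\qquad a\le l\le b,
\]
are integers. Call a triangle $\psi$ joining $\x$ and $\q$ \emph{distinguished} if $\spincs_{w_\lambda}(\psi)=\spincv_0$. In that case $\tau(\psi)=0$, $\x\in\Gens$, and $\spincs_{w_\lambda}(\q)=\spinct$. Conversely, by Lemma \ref{lemma: spinc}, the first of these conditions together with either of the others implies that $\psi$ is distinguished.

\begin{proposition}\label{prop: bend}
For $\x\in\Gens$ and $a<l\le b$,
\[
\sigma_l(\x)-\sigma_{l-1}(\x)=
\begin{cases}
-\eps&\text{if $\x$ has a point on the $l$-th turn,}\\
0&\text{otherwise.}
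\end{cases}
\]
\end{proposition}

\begin{proof}
Since $\HFa(Y_\lambda,\spinct)\ne0$, some generator $\q$ represents $\spinct$. By (T1), there is a distinguished triangle $\psi$ joining $\x$ and $\q$. Let $\nu_l$ be the multiplicity of $\partial(\eps\DD(\psi))$ at the $l$-th crossing, measured in the direction of increasing $\theta$. Let $\delta_l$ be $1$ if this crossing has $u>0$, and $0$ otherwise. Then \eqref{eq: alex-x} says that $\sigma_l(\x)=-\eps\nu_l-\delta_l$.

Along $\beta_g$, the boundary runs from the point of $\x$ to $\Theta_g$. So $\nu_l-\nu_{l-1}$ receives a contribution of $+1$ if $\x$ has a point on the $l$-th turn, and a contribution of $-1$ if $l=0$. The effect of the latter is cancelled by $\delta_l-\delta_{l-1}$, which is $\eps$ for $l=0$ and vanishes otherwise.
\end{proof}

\subsection{The spiral complex}

\begin{definition}
The complex $S$ has an $\F$-basis of symbols $e=[\x;i_a,\dots,i_{b+1}]$, where $\x\in\Gens$ and the $i_l$ are integers with $i_{l+1}-i_l=\sigma_l(\x)$. The differential counts holomorphic disks $\phi$ of index one, and subtracts $n_{p_l}(\phi)$ from $i_l$. Multiplication by $U$ subtracts $1$ from every $i_l$.
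\end{definition}

For each $l$ in the appropriate range, there are isomorphisms
\begin{align}
\label{eq: S-one} S&\cong\CFi(\Sigma,\bm\alpha,\bm\beta,p_l,\spincs_l), & e&\mapsto[\x,i_l],\\
\label{eq: S-two} S&\cong\CFKi(\Sigma,\bm\alpha,\bm\beta,p_l,p_{l+1},\spincs_l), & e&\mapsto[\x,i_l,i_{l+1}+s_l].
\end{align}
We grade $S$ by
\begin{equation}\label{eq: gr-S}
\gr(e)=\gr_{p_l}(\x)+2i_l+\frac{(2ds_l-k)^2}{4dk}-\frac{\eps}{4}.
\end{equation}
This does not depend on $l$. Indeed, when $l$ increases by one, the sum of the first two terms decreases by $2s_l$, by Lemma \ref{lemma: alex}, while the third term increases by $2s_l$.

Next we define the filtration. Put $j_l=i_l+r_{l-1}$ and $\Lambda_l(e)=(i_l,j_l)$, so that
\[
\Lambda_{l+1}(e)-\Lambda_l(e)=\bigl(\sigma_l(\x),\ \sigma_l(\x)+1\bigr).
\]
Consecutive terms of this sequence are distinct and comparable: the sequence steps up if $\sigma_l\ge0$ and down if $\sigma_l\le-1$. As $\x$ has just one point on $\beta_g$, Proposition \ref{prop: bend} shows that $\sigma_l(\x)$ changes at most once, and then by $-\eps$. So there is a unique index $n(\x)\in\{a,\dots,b+1\}$ with the following property:
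\begin{itemize}
\item if $\eps=1$, then $\Lambda_l(e)$ increases until $l=n(\x)$ and decreases afterwards;
\item if $\eps=-1$, then $\Lambda_l(e)$ decreases until $l=n(\x)$ and increases afterwards.
\end{itemize}
We define the level of $e$ to be $\Lambda(e)=\Lambda_{n(\x)}(e)$. The Alexander grading of $e$ is then $r_{n(\x)-1}$.

Because the $\sigma_l(\x)$ take at most two consecutive integer values, each of the sequences $(i_l)$ and $(j_l)$ is monotone. Therefore
\begin{equation}\label{eq: level}
\Lambda(e)=
\begin{cases}
\max_l\Lambda_l(e)=\max\{\Lambda_a(e),\Lambda_{b+1}(e)\}&\text{if }\eps=1,\\
\min_l\Lambda_l(e)=\min\{\Lambda_a(e),\Lambda_{b+1}(e)\}&\text{if }\eps=-1.
\end{cases}
\end{equation}
The differential is filtered with respect to every $\Lambda_l$, so $S$ is a doubly filtered complex.

Call $\x\in\Gens$ \emph{interior} if $a<n(\x)\le b$. This means that $\sigma_l(\x)$ passes from $0$ to $-1$ if $\eps=1$, or from $-1$ to $0$ if $\eps=-1$. The point $p_a$ is lower in the first case and upper in the second. Thus, for $\x\in\Gens$ and $a<n\le b$,
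\begin{equation}\label{eq: interior}
n(\x)=n\iff\text{$\x$ has a point on the $n$-th turn and }\sigma_a(\x)=-\delta(p_a).
\end{equation}
The sequence $(i_l)$ is constant where $\sigma_l=0$, and $(j_l)$ is constant where $\sigma_l=-1$. So for interior $\x$,
\begin{equation}\label{eq: level-interior}
\Lambda(e)=(i_a,j_{b+1})\ \text{ if }\eps=1,\qquad\qquad
\Lambda(e)=(i_{b+1},j_a)\ \text{ if }\eps=-1.
\end{equation}

\section{Collapsing the mapping cone}\label{sec: collapse}

Write $X=X^\infty_{\lambda,\spinct,a,b}$, and let $\mathcal H$ be the doubly pointed diagram for $(Y,K,w,z)$ that was used to define it. The goal of this section is the following.

\begin{proposition}\label{prop: collapse}
There is a grading-preserving, doubly filtered homotopy equivalence $X\simeq S$.
\end{proposition}

Let $X'$ be the mapping cone with the same shape as $X$, in which the summands $A_l$ and $B_l$ are replaced by copies $A'_l$ and $B'_l$ of $S$, and all of the maps $v_l$ and $h_l$ are replaced by the identity. Write $e_l^A$ and $e_l^B$ for the copies of a basis element $e$. We transfer \eqref{eq: filt-A}--\eqref{eq: grt} to $A'_l$ by \eqref{eq: S-two} and to $B'_l$ by \eqref{eq: S-one}. The resulting levels are
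\[
\max\{\Lambda_l(e),\Lambda_{l+1}(e)\}\ \text{ for }e_l^A,\qquad\qquad
\Lambda_l(e)\ \text{ for }e_l^B.
\]
The grading agrees with \eqref{eq: gr-S} on each $A'_l$ if $\eps=1$, and on each $B'_l$ if $\eps=-1$.

\begin{lemma}\label{lemma: flip}
There is a grading-preserving, doubly filtered homotopy equivalence $X'\to X$.
\end{lemma}

\begin{proof}
Moving $\mathcal H$ by an ambient isotopy does not change $X$, so we may assume that $(K,w,z)=(K_0,p_0,p_1)$. Choose a vector field on $Y$ that equals $-\eps\,\partial_u$ on a product neighborhood of the annulus $\{a\le\eps u\le b+1\}$, and let $f$ be its time-one map. If all the $K_l$ are pushed off $\Sigma$ in the same way, then $f^l$ carries $(K_l,p_l,p_{l+1})$ to $(K,w,z)$. The flow also drags $z$ to $w$ along $c$, so $\Gamma\simeq f_*$.

For $a\le l\le b$, let $\Phi_l\colon S\to\CFKi(\mathcal H,\spincs_l)$ be the doubly filtered equivalence induced by $f^l$, using \eqref{eq: S-two}. Let $\Phi_{b+1}$ be the equivalence of singly pointed complexes induced by $f^{b+1}\colon(Y,p_{b+1})\to(Y,w)$, using \eqref{eq: S-one}. These maps give filtered homotopy equivalences $A'_l\to A_l$ and $B'_l\to B_l$, which commute with the maps $v_l$.

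With respect to its second basepoint, $\Phi_l$ represents the map induced by $f^l\colon(Y,p_{l+1})\to(Y,z)$. Hence both $h_l\circ\Phi_l$ and $\Phi_{l+1}$ represent the map induced by
\[
f\circ f^l=f^{l+1}\colon(Y,p_{l+1})\to(Y,w).
\]
By naturality, they are related by a homotopy $H_l$ of degree one that is filtered with respect to $i_{l+1}$ on the source and $i$ on the target. Every term of $H_l(e)\in B_{l+1}$ thus has level at most $\Lambda_{l+1}(e)$, so $H_l\colon A'_l\to B_{l+1}$ is doubly filtered.

The maps $\Phi_l$ and $H_l$ together form a grading-preserving filtered chain map $X'\to X$. It is a quasi-isomorphism on associated graded complexes by the five lemma, and Lemma \ref{lemma: cancel} applies.
\end{proof}

\begin{remark}
One could instead define the flip map using the other arc of $K$. The same proof then works with the vector field $-\partial_\theta-\eps\,\partial_u$.
\end{remark}

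\begin{proof}[Proof of Proposition \ref{prop: collapse}]
By Lemma \ref{lemma: flip}, it suffices to compare $X'$ with $S$. Let $D\colon\bigoplus A'_l\to\bigoplus B'_l$ be the map whose cone is $X'$. Thus $D(e^A_l)=e^B_l+e^B_{l+1}$, where copies that are absent from $X'$ are read as zero. The map $\Gr D$ keeps only the term whose index has the larger of the levels $\Lambda_l(e)$ and $\Lambda_{l+1}(e)$. Fix $e=[\x;i_a,\dots,i_{b+1}]$ and put $n=n(\x)$.

Suppose that $\eps=1$, so that $e^B_a=e^B_{b+1}=0$. The diagonal map $\Delta\colon S\to X'$ given by $\Delta(e)=\sum_le^A_l$ is a grading-preserving chain map, and it is filtered by \eqref{eq: level}. We have
\[
(\Gr\Delta)(e)=e^A_{n-1}+e^A_n,\qquad
(\Gr D)(e^A_l)=\begin{cases}e^B_{l+1}&l<n,\\ e^B_l&l\ge n.\end{cases}
\]
These formulas show, for one $e$ at a time, that
\[
0\to\Gr S\to\bigoplus_{l=a}^b\Gr A'_l\to\bigoplus_{l=a+1}^b\Gr B'_l\to0
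\]
is exact. So $\Gr\Delta$ is a quasi-isomorphism.

Suppose that $\eps=-1$. The map $\nabla\colon X'\to S$ with $\nabla(e^A_l)=0$ and $\nabla(e^B_l)=e$ is a grading-preserving chain map, and it is filtered by \eqref{eq: level}. Now $\Gr D$ sends $e^A_l$ to $e^B_l$ for $l<n$ and to $e^B_{l+1}$ for $l\ge n$. The map $\Gr\nabla$ sends $e^B_n$ to $e$ and kills the other $e^B_l$. Hence
\[
0\to\bigoplus_{l=a}^b\Gr A'_l\to\bigoplus_{l=a}^{b+1}\Gr B'_l\to\Gr S\to0
\]
is exact, and $\Gr\nabla$ is a quasi-isomorphism. In both cases Lemma \ref{lemma: cancel} completes the proof.
\end{proof}

\section{The triangle map}\label{sec: triangle}

Every generator $\q$ with $\spincs_{w_\lambda}(\q)=\spinct$ has its relative spin$^c$ structure among the $\xi_l$. These generators are therefore partitioned into the sets
\[
Q_n=\{\q\in\T_\alpha\cap\T_\gamma\mid\spincs_{w_\lambda}(\q)=\spinct,\ \Al_\lambda(\q)=r_{n-1}\},\qquad n\in\Z.
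\]
The sets $Q_n$ do not depend on $a$ or $b$. In this section we assume that
\begin{equation}\label{eq: large-1}
Q_n=\varnothing\quad\text{unless}\quad a<n\le b.
\end{equation}

Let $\psi$ be a distinguished triangle joining $\x$ and $\q$. We say that $\psi$ \emph{matches} the basis elements $e=[\x;i_a,\dots,i_{b+1}]\in S$ and $[\q,i,j]\in C$ if $i=i_0+m_{w_\lambda}(\psi)$. In that case $j=j_0+m_{z_\lambda}(\psi)$, by \eqref{eq: alex-q}. Applying \eqref{eq: alex-x} repeatedly, we find that for a marked point $p$ of index $l$,
\begin{equation}\label{eq: match}
i=i_l+m_p(\psi)\ \text{ if $p$ is lower},\qquad\qquad
j=j_l+m_p(\psi)\ \text{ if $p$ is upper}.
\end{equation}

Define
\[
T\colon C\to S\ \text{ if }\eps=1,\qquad\qquad T\colon S\to C\ \text{ if }\eps=-1,
\]
by counting holomorphic representatives of distinguished triangles of index zero. Each triangle sends a basis element to the one with which it is matched. Under \eqref{eq: S-one} with $l=0$, this is the usual triangle map on $\CFi$ for the basepoint $w_\lambda$ and the spin$^c$ structure $\spincv_0$ \cite[Section 8]{OSzDisks}. So $T$ is a chain map. It preserves gradings, by \eqref{eq: grading} and \eqref{eq: gr-S}.

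\begin{lemma}\label{lemma: filtered}
The map $T$ is doubly filtered.
\end{lemma}

\begin{proof}
Suppose that $\psi$ matches $e$ and $[\q,i,j]$ and has a holomorphic representative, so that $\DD(\psi)\ge0$. By \eqref{eq: large-1},
\begin{equation}\label{eq: between}
j_a-i_a=r_{a-1}\ \le\ j-i\ \le\ r_b=j_{b+1}-i_{b+1}.
\end{equation}
If $\eps=1$, then \eqref{eq: match} gives $i_a\le i$ and $j_{b+1}\le j$. Combined with \eqref{eq: between}, these give $j_a\le j$ and $i_{b+1}\le i$. Hence $\Lambda(e)\le(i,j)$ by \eqref{eq: level}.

If $\eps=-1$, then \eqref{eq: match} gives $i\le i_{b+1}$ and $j\le j_a$. Combined with \eqref{eq: between}, these give $j\le j_{b+1}$ and $i\le i_a$. Hence $(i,j)\le\Lambda(e)$.
\end{proof}

Given $\q\in\T_\alpha\cap\T_\gamma$ and $a<n\le b$, slide the point of $\q$ on each $\gamma_i$ along its fiber of $N_i$, until it reaches $\beta_i$ if $i<g$, or the $n$-th turn of $\beta_g$ if $i=g$. Call the result $\q^n\in\T_\alpha\cap\T_\beta$. Every generator with a point on the $n$-th turn is of this form for a unique $\q$.

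There is a \emph{small triangle} $\psi_{\q,n}$ joining $\q^n$ and $\q$, whose domain has one piece in each $N_i$. For $i<g$, the piece is the part of a bigon between $\beta_i$ and $\gamma_i$ that lies between $\Theta$ and the fiber. In $N_g$, it is the projection of the planar triangle bounded by the line $u=0$, the line \eqref{eq: line}, and the lift of the fiber with $n-1<\theta<n$ (Figure \ref{fig: spiral}). Our choice of slope in \eqref{eq: line} makes this domain positive for both signs of $\eps$. The class $\psi_{\q,n}$ has index zero, and its count of holomorphic representatives is one by the Riemann mapping theorem, exactly as for the small triangles in \cite[Section 4]{OSzKnot}. Its domain misses $p_a$ and $p_{b+1}$.

\begin{lemma}\label{lemma: bijection}
For $a<n\le b$, the map $\q\mapsto\q^n$ is a bijection from $Q_n$ to $\{\x\in\Gens\mid n(\x)=n\}$. For $\q\in Q_n$, the triangle $\psi_{\q,n}$ is distinguished.
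\end{lemma}

\begin{proof}
Let $\psi=\psi_{\q,n}$, and suppose that one of $\q$ and $\q^n$ represents a torsion spin$^c$ structure. By Lemma \ref{lemma: spinc}, both do. The edge of $\psi$ on $\beta_g$ does not reach the $a$-th crossing. Its edge on $\gamma_g$, traversed from $\Theta_g$ to the point of $\q$, crosses $c$ algebraically $n$ times, so $m_{z_\lambda}(\psi)-m_{w_\lambda}(\psi)=n$. Lemma \ref{lemma: formulas} now gives
\[
\Al_a(\q^n)-s_a=-\delta(p_a)+\tau(\psi)/d,\qquad\qquad
\Al_\lambda(\q)=r_{n-1}+\tau(\psi)/k.
\]
By the second equation, $\q\in Q_n$ if and only if $\q$ represents $\spinct$ and $\tau(\psi)=0$. By the first equation and \eqref{eq: interior}, we have $\q^n\in\Gens$ and $n(\q^n)=n$ if and only if $\q^n\in\Gens$ and $\tau(\psi)=0$. Each of these conditions is equivalent to $\psi$ being distinguished.
\end{proof}

\begin{proposition}\label{prop: iso}
For $a<n\le b$, the map $\Gr T$ is an isomorphism in Alexander grading $r_{n-1}$.
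\end{proposition}

\begin{proof}
By Lemma \ref{lemma: bijection}, the elements with $\II=0$ form bases of $\Gr_{r_{n-1}}C$ and $\Gr_{r_{n-1}}S$ over $\F[U,U^{-1}]$, both labeled by $Q_n$. For $\q,\q'\in Q_n$, write $\q\succeq\q'$ if some $\phi\in\pi_2(\q,\q')$ has a nonnegative domain and $n_{w_\lambda}(\phi)=0$. Weak admissibility makes this a partial order. We show that the matrix of $\Gr T$ is triangular for this order, with ones on the diagonal.

By \eqref{eq: level-interior} and \eqref{eq: match}, a distinguished triangle joining an interior generator of $S$ to a generator of $C$ preserves levels exactly when it has multiplicity zero at $p_a$ and $p_{b+1}$. In particular, each small triangle contributes $1$ to the diagonal.

Let $\psi$ be any triangle that contributes to the matrix, and let $\q^n$ be its corner in $\T_\alpha\cap\T_\beta$. Both $\psi$ and $\psi_{\q,n}$ are distinguished. By (T1) and Remark \ref{rmk: admissible},
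\[
\DD(\psi)=\DD(\psi_{\q,n})+\DD(\phi)+(\text{a thin domain}),
\]
where $\phi$ is an $(\alpha,\gamma)$ Whitney disk from the label of the input of $\psi$ to the label of its output. Outside $\bigcup N_i$ we have $\DD(\phi)=\DD(\psi)\ge0$, so $\DD(\phi)\ge0$ everywhere. Also $\DD(\phi)$ vanishes at $p_a$ and $p_{b+1}$, and hence at $w_\lambda$. Thus the matrix is triangular.

If the two labels coincide, then $\DD(\phi)=0$ by admissibility. The small triangle covers neither of the two bigons in $N_i$ completely, for $i<g$, so the thin domain must vanish as well. Therefore $\psi=\psi_{\q,n}$, and the diagonal entries are all $1$.
\end{proof}

\section{Proof of the filtered mapping cone formula}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The diagrams $\mathcal H$ and $(\Sigma,\bm\alpha,\bm\gamma)$ do not depend on $a$ or $b$, and $\eps s_l$ increases linearly with $l$. So for all $a\ll0$ and $b\gg0$, condition \eqref{eq: large-1} holds, and also
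\begin{equation}\label{eq: large-2}
\eps s_a<\eps\,\Al_{w,z}(\y)<\eps s_b\quad\text{for every generator $\y$ of $\mathcal H$.}
\end{equation}
Fix such $a$ and $b$, and construct $S$ and $T$. By Proposition \ref{prop: collapse} and Lemmas \ref{lemma: filtered} and \ref{lemma: cancel}, it suffices to show that $\Gr T$ is a quasi-isomorphism.

The Alexander gradings that occur in $S$ or $C$ are among $r_{a-1},\dots,r_b$. Proposition \ref{prop: iso} deals with all of them except $r_{a-1}$ and $r_b$, where $\Gr C$ vanishes by \eqref{eq: large-1}. Since $S\simeq X$, it remains to see that $\Gr_{r_{a-1}}X$ and $\Gr_{r_b}X$ are acyclic.

By \eqref{eq: filt-A} and \eqref{eq: filt-B}, every basis element of $B_l$ has Alexander grading $r_{l-1}$. A basis element $[\y,i,j]$ of $A_l$ has level $(i,\,i+r_{l-1})$ if $\Al_{w,z}(\y)<s_l$, and level $(j-s_l,\,j-s_l+r_l)$ otherwise.

If $\eps=1$, then $B_a$ and $B_{b+1}$ are absent. By \eqref{eq: large-2}, all of $A_a$ lies in Alexander grading $r_a$ and all of $A_b$ lies in Alexander grading $r_{b-1}$. So both complexes are zero.

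If $\eps=-1$, then \eqref{eq: large-2} shows that $\Gr_{r_{a-1}}X$ is the cone of $\Gr v_a\colon\Gr A_a\to\Gr B_a$, and that $\Gr_{r_b}X$ is the cone of $\Gr h_b\colon\Gr A_b\to\Gr B_{b+1}$. The first map is the identity. The second is the associated graded map of the filtered homotopy equivalence $\Gamma$. So both complexes are acyclic.
\end{proof}

\end{document}
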